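\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\ep{\varepsilon}\def\la{\lambda}\def\Om{\Omega}\def\de{\delta}
\def\x{\vec x}\def\f{\vec f}\def\g{\vec g}\def\ga{\vec\gamma}\def\xxi{\vec\xi}
\def\MM{\mathcal M}\def\GG{\mathcal G}
\def\TT{\mathscr T}\def\LL{\mathscr L}\def\SSS{\mathscr S}
\def\bi{{\bar\imath}}\def\eu{\mathrm e}
\def\len{\Lambda}\def\pr{\bar\Lambda}
\def\Ga{\boldsymbol\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand\as[1]{{\rm\textbf{#1}}}

\begin{document}
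\title{A Melnikov criterion for strange attractors in piecewise-smooth planar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a piecewise-smooth planar system
$$\dot{\x}=\f^\pm(\x)+\ep\g^\pm(t,\x,\ep)$$
which for $\ep=0$ has a dissipative saddle on the discontinuity curve and two homoclinic loops. The forcing may jump in time.

The classical Melnikov condition produces chaotic solutions but says nothing about typical ones. In the smooth case, strange attractors near such loops are obtained only after a selection of parameters.

We define a number $\kappa$ from the logarithmic derivatives of the Melnikov functions, whose zeros are assumed simple. If $\kappa>1$, then for \emph{every} small $\ep>0$ \emph{almost every} solution near the loops has a positive Lyapunov exponent. For periodic forcing, finitely many SRB measures describe almost all these solutions. The threshold $1$ is sharp. If $\kappa>2$ and the Melnikov functions change sign often enough, there is a single, exponentially mixing statistical state, even for aperiodic forcing. Under a generic jump condition, all these hypotheses hold for every sufficiently fast periodic relay forcing with zero mean.
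\end{abstract}

{\bf Keywords: Melnikov theory, piecewise-smooth systems, strange attractors, SRB measures, robust chaos, non-autonomous perturbation.}

\section{Introduction}

This paper gives an integral condition, of Melnikov type, under which the chaos created by forcing a homoclinic structure is seen from almost every initial condition and at every small amplitude.

The system under study is
\begin{equation}\label{PS}\tag{PS}
\dot{\x}=\f^\pm(\x)+\ep\g^\pm(t,\x,\ep),\qquad \x\in\Om^\pm ,
\end{equation}
where the open set $\Om\subset\R^2$ is split by a curve $\Om^0=\{G=0\}$ into the regions $\Om^\pm=\{\pm G>0\}$. The origin lies on $\Om^0$ and is a dissipative saddle for both $\f^+$ and $\f^-$. For $\ep=0$ both of its unstable branches return to it, after crossing $\Om^0$ transversely. The forcing is piecewise smooth in $t$, so it may be the output of a relay or a switch.

For smooth systems, a simple zero of the Melnikov function $\MM$ gives a family of solutions coded by the Bernoulli shift \cite{Me,Pa,GH}. Battelli and Fe\v ckan \cite{BF} carried this theory over to discontinuous systems whose saddle is away from $\Om^0$. When the saddle lies on $\Om^0$, the homoclinic trajectory still persists \cite{CF}, but sliding near the origin can rule out chaos \cite{FP}. Calamai, Franca and Posp\'i\v sil \cite{CFP2}, building on \cite{CFP1}, showed that in the absence of sliding the sign changes of $\MM$ produce solutions with every prescribed itinerary, under very weak recurrence assumptions.

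None of these results tells whether the chaos can be observed. The chaotic solutions may fill a null set while typical solutions settle on a stable subharmonic. In the smooth case this question leads to the theory of H\'enon-like and rank one attractors \cite{BC,MV,WY}. Starting from the return map of Afraimovich and Shil'nikov \cite{AS}, Wang and Ott \cite{WO} obtained Sinai--Ruelle--Bowen (SRB) measures near a periodically forced dissipative loop with separated leaves, for a set of amplitudes of positive lower density at zero. For intersecting leaves, Takahasi and Wang \cite{TW} treated the limiting circle map, again for a set of parameters of positive measure. Stable periodic solutions occur at other parameters, see e.g.\ \cite{WOk}.

We show that in the piecewise-smooth setting the Melnikov function can decide the question for all small amplitudes at once. Roughly speaking, the times at which a solution makes its successive loops obey
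\begin{equation}\label{heur}
t\longmapsto t-\Sigma\ln|\ep\MM(t)|+\text{const},
\end{equation}
where $\Sigma$ depends only on the eigenvalues at the saddle. Let
$$\kappa=\inf\big|1-\Sigma\,\MM'/\MM\big|$$
be the least slope of this map. Our results are the following.
\begin{itemize}
\item If $\kappa>1$, almost every solution near the loops has a positive Lyapunov exponent, for every small $\ep$. If the forcing is periodic, almost every solution is distributed according to one of finitely many SRB measures (Theorem \ref{main}).
\item The threshold is sharp. For symmetric periodic systems, $\kappa<1$ gives stable subharmonics for arbitrarily small $\ep$ (Theorem \ref{sharp}).
\item If $\kappa>2$ and $\MM$ changes sign often enough, all absolutely continuous initial distributions approach one exponentially mixing state. Neither periodicity nor stationarity is needed (Theorem \ref{mixing}).
\item These hypotheses hold for all fast periodic relay forcings with zero mean, provided that the loops have a corner on $\Om^0$ and the forcing acts across $\Om^0$ there (Theorem \ref{fast}).
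\end{itemize}
The phenomenon has no smooth counterpart. If $\MM$ is $C^1$, the map \eqref{heur} has a critical point between any two consecutive zeros of $\MM$. But when a jump of the forcing meets a jump of the vector field, $\MM$ acquires a corner, and \eqref{heur} can fold without losing expansion.

That corners make chaos robust is well known for maps. See \cite{Mi} for the Lozi map, \cite{BYG,GS} for border-collision normal forms, and \cite{Yo,Pe} for SRB measures of piecewise hyperbolic maps. There are also explicitly solvable piecewise-linear flows with chaotic attractors \cite{BBB}. We know of no earlier Melnikov condition that yields a strange attractor of a forced planar system without exclusion of parameters.

The proofs have two parts. First we describe the passage near the origin. The exponents for its duration and displacement were found in \cite{CFP1}. We need to control derivatives as well, and we do so without linearization or non-resonance conditions. The crossing near the origin creates singular curves that may be tangent to the expanding direction. We avoid cutting along them by working with curves whose slope has bounded variation. The second part is statistical, and adapts classical ideas: the variation estimates of \cite{LY,Ke}, and the growth lemma, Bunimovich's linear complexity bound and the coupling method of Young and Dolgopyat, see \cite{CM}. For coupling in time-dependent systems see \cite{SYZ}. Since our return map lives on the non-compact time axis and has unbounded return times, we prove what we need directly.

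The plan is as follows. In \S\ref{S2} we give the hypotheses and state the theorems. In \S\ref{S3} we construct the return map. In \S\ref{S4} we study how unstable arcs grow and how they can be coupled. The theorems are proved in \S\ref{S5}, and \S\ref{S6} contains explicit examples.

\section{Statement of the main results}\label{S2}

\subsection{Basic assumptions, constants and notation}

The functions $G$ and $\f^\pm$ are $C^\infty$ on $\Om$ with bounded derivatives, and $0$ is a regular value of $G$. We fix a set of \emph{switching times}
$$D=\{\theta_k\mid k\in\Z\},\qquad 0<\de_0\le\theta_{k+1}-\theta_k\le\de_1 ,$$
and call the intervals $]\theta_k,\theta_{k+1}[$ \emph{gaps}. A function of $t$ and of other variables is \emph{regular} if it is $C^\infty$ for $t\notin D$ and is bounded together with each of its derivatives. It may or may not jump at the points of $D$. When we say that $\g^\pm$ is $P$-periodic, we also require $D+P=D$. Solutions are continuous and piecewise smooth, and $\x(t,s;\xxi)$ is the one that equals $\xxi$ at time $s$.

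\subsubsection*{Notation}
The letters $i,j$ stand for signs, and $\bi$ is the sign opposite to $i$. We write $\vec a\wedge\vec b=a_1b_2-a_2b_1$, $\mu(\varphi)=\int\varphi\,d\mu$ and $\|\rho\|_{BV}=\sup|\rho|+\Var\rho$, null sets being ignored. Positive constants called $C$ or $c$ do not depend on $\ep$, while those called $K$ may. None depends on time or on the curve under consideration, and all may change from line to line. By $A\asymp B$ we mean $cB\le A\le CB$.

\medskip
The following hypotheses are in force throughout.
\begin{description}
\item[F0] $\vec0\in\Om^0$, $\f^\pm(\vec0)=\vec0$, and the eigenvalues of $\f^\pm_x(\vec0)$ satisfy $\la_s^\pm<0<\la_u^\pm<|\la_s^\pm|$.
\item[F1] The corresponding eigenvectors $\vec v_s^{\,\pm},\vec v_u^{\,\pm}$ are transversal to $\Om^0$. We orient them into $\Om^\pm$.
\item[F2] Stable and unstable vectors alternate as one turns around the origin.
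\item[K] For $\ep=0$ and each sign $i$ there is a solution $\ga_i$ homoclinic to $\vec0$, with $\ga_i(t)\in\Om^{\bi}$ for $t<0$ and $\ga_i(t)\in\Om^i$ for $t>0$. Both $\f^\pm$ are transversal to $\Om^0$ at $\ga_i(0)$.
\item[G] $\g^\pm$ is regular on $\R\times\Om\times[0,1]$, and $\g^\pm(t,\vec0,\ep)=\vec0$.
\end{description}
Conditions \as{F1} and \as{F2} are those of \cite{CFP2}, and they exclude sliding near the origin. Dissipativity and the second loop are added so that solutions cannot escape. We denote by $\Ga$ the union of the two loops and the origin.

Let $\vec e_i$ be the unit tangent to $\Om^0$ at $\ga_i(0)$, pointing to the side of $\ga_i$ that faces, near the origin, the sector between the adjacent vectors $\vec v_s^{\,i}$ and $\vec v_u^{\,\bi}$. A solution on this side will repeat the loop $\ga_i$, and a solution on the other side will change loop. The Melnikov functions are
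\begin{equation}\label{mel}
\MM_i(\tau)=\int_{\R}\eu^{-\int_0^t\tr\f_x(\ga_i(s))ds}\;
\frac{\f(\ga_i(t))\wedge\g(t+\tau,\ga_i(t),0)}{\f(\ga_i(0))\wedge\vec e_i}\,dt ,
\end{equation}
where $\f,\g$ mean $\f^{\bi},\g^{\bi}$ for $t<0$ and $\f^i,\g^i$ for $t>0$. They are continuous and regular. The passage from $\ga_i$ to $\ga_j$ is governed by the constants
\begin{equation}\label{const}
\begin{aligned}
\Sigma_{ii}&=\frac{\la_u^{\bi}+|\la_s^i|}{\la_u^{\bi}(\la_u^i+|\la_s^i|)},&
\sigma_{ii}&=\frac{|\la_s^i|(\la_u^{\bi}+|\la_s^{\bi}|)}{\la_u^{\bi}(\la_u^i+|\la_s^i|)},\\
\Sigma_{i\bi}&=\frac1{\la_u^i},&
\sigma_{i\bi}&=\frac{|\la_s^i|}{\la_u^i}.
\end{aligned}
\end{equation}
By \as{F0}, all the $\sigma_{ij}$ exceed $1$.

\subsection{The criterion and the main theorems}

Taking infima over both signs $i$ and over $t\notin D$, with $\inf\emptyset=\infty$, we set
$$\kappa^+=\inf_{\MM_i(t)>0}\Big|1-\Sigma_{ii}\frac{\MM_i'(t)}{\MM_i(t)}\Big|,\qquad
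\kappa^-=\inf_{\MM_i(t)<0}\Big|1-\Sigma_{i\bi}\frac{\MM_i'(t)}{\MM_i(t)}\Big| ,$$
and $\kappa=\min\{\kappa^+,\kappa^-\}$. We use two further conditions. The first says that the zeros are uniformly simple.
\begin{description}
\item[P0] $\inf_{t\notin D}(|\MM_i(t)|+|\MM_i'(t)|)>0$ for both $i$.
\item[P1] There is $\bar c>0$ such that each $\MM_i$ takes a value above $\bar c$ and a value below $-\bar c$, either on every gap, or on every interval of some fixed length $\bar l<\kappa\de_0$.
\end{description}

For $P$-periodic forcing, \eqref{PS} defines a flow in $(\R/P\Z)\times\Om$ near $\Ga$. The crossings of $\Om^0$ near $\ga_\pm(0)$ give a Poincar\'e section. A Lipschitz curve in this section is \emph{unstable} if the solutions through it approach one another exponentially as $t\to-\infty$. An \emph{SRB measure} is an ergodic invariant probability measure obtained by suspending a measure on the section which is absolutely continuous with respect to a mixture of length measures on unstable curves. A solution is in the \emph{basin} of $\mu$ if its empirical measures $\frac1T\int_s^{s+T}\de_{(t\bmod P,\,\x(t))}\,dt$ converge weakly to $\mu$.

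\begin{theorem}\label{main}
Assume \as{P0} and $\kappa>1$. There are an open neighborhood $U$ of $\Ga$ and $\ep_0,c>0$ such that, for every $0<\ep\le\ep_0$, the solutions starting in $U$ exist for all future times and the following holds.
\begin{description}
\item[a)] For every $s\in\R$ and Lebesgue almost every $\xxi\in U$,
$$\limsup_{t\to+\infty}\frac1t\ln\|\partial_{\xi}\x(t,s;\xxi)\|\ge\frac{c}{|\ln\ep|}.$$
\item[b)] If $\g^\pm$ is periodic, there are finitely many SRB measures such that, for every $s$ and almost every $\xxi\in U$, the solution $\x(\cdot,s;\xxi)$ is in the basin of one of them.
\end{description}
\end{theorem}

We call \eqref{PS} \emph{symmetric} if $G$ is odd and the system is invariant under $\x\mapsto-\x$.

\begin{theorem}\label{sharp}
Let $\g^\pm$ be periodic. Assume that $\kappa^+<1$, or that \eqref{PS} is symmetric and $\kappa<1$. Then, for $\ep$ in a sequence of open intervals accumulating at $0$, there is an asymptotically stable periodic solution close to $\Ga$.
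\end{theorem}

So for symmetric periodic systems satisfying \as{P0}, apart from the borderline case $\kappa=1$, almost every solution is chaotic for all small $\ep$ \emph{if and only if} $\kappa>1$. Without symmetry we do not decide the case $\kappa^-<1<\kappa^+$.

\begin{remark}
If $\g^\pm$ is smooth in $t$, or if $\f^+=\f^-$ and $\g^+=\g^-$, then $\MM_i$ is $C^1$. If it is also periodic, non-constant and somewhere positive, then $\MM_i'/\MM_i$ takes small positive values before a maximum. Hence $\kappa^+<1$, and a selection of parameters cannot be avoided.
\end{remark}

\begin{theorem}\label{mixing}
Assume \as{P0}, \as{P1} and $\kappa>2$. For every small $\ep>0$ there are $K,a>0$ and probability measures $\mu_t$ on $U$, $t\in\R$, with $\x(t,s;\cdot)_*\mu_s=\mu_t$ and the following properties.
\begin{description}
\item[a)] For every $s$ and every absolutely continuous probability measure $\nu$ on $U$, the difference $\x(t,s;\cdot)_*\nu-\mu_t$ tends weakly to $0$ as $t\to+\infty$.
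\item[b)] For every $s$, every bounded Lipschitz $\varphi(t,\x)$ and almost every $\xxi\in U$,
$$\lim_{T\to+\infty}\frac1T\int_s^{s+T}\big[\varphi(t,\x(t,s;\xxi))-\mu_t(\varphi(t,\cdot))\big]dt=0 .$$
\item[c)] If $\varphi,\psi$ are $1$-Lipschitz and bounded by $1$, then for all $s\le t$
$$\Big|\int\varphi(\x(t,s;\xxi))\,\psi(\xxi)\,d\mu_s(\xxi)-\mu_t(\varphi)\mu_s(\psi)\Big|\le K\eu^{-a(t-s)} .$$
\item[d)] Every ball of radius $r$ has $\mu_t$-measure at most $Kr^a$.
\end{description}
If $\g^\pm$ is $P$-periodic, then $\mu_{t+P}=\mu_t$, and Theorem \ref{main} b) holds with the single SRB measure $P^{-1}\mu_t\,dt$.
\end{theorem}

The last theorem shows that the criterion covers a large class of systems. Consider
\begin{equation}\label{relay}
\g^\pm=\alpha(\omega t)\,\vec b^{\,\pm}(\x),
\end{equation}
where $\vec b^{\,\pm}$ is smooth and vanishes at $\vec0$. We call $\alpha$ a \emph{balanced relay signal} if it is regular, $\inf|\alpha|>0$, and $\alpha=H''$ off $D$ for some $H\in C^1(\R)$ with $H$ and $H'$ bounded. Every regular periodic $\alpha$ with zero mean and $\inf|\alpha|>0$ is of this type. So is every concatenation of the step patterns $\pm(1,-1,-1,1)$.

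\begin{theorem}\label{fast}
Let $\alpha$ be a balanced relay signal and assume that, for both $i$,
$$\Delta_i:=\Big[\frac{\f^i\wedge\vec b^{\,i}}{\f^i\wedge\vec e_i}-\frac{\f^{\bi}\wedge\vec b^{\,\bi}}{\f^{\bi}\wedge\vec e_i}\Big](\ga_i(0))\ne0 .$$
Then for all large $\omega$ the forcing \eqref{relay} satisfies \as{P0}, \as{P1} and $\kappa>2$, so that Theorems \ref{main} and \ref{mixing} apply.
\end{theorem}

If $\vec b^{\,+}=\vec b^{\,-}=\vec b$, then $\Delta_i\ne0$ means that, at $\ga_i(0)$, the vectors $\f^+$ and $\f^-$ are not parallel and $\vec b$ is not tangent to $\Om^0$.

\begin{remark}
Conditions \as{P0}, \as{P1} and, under \as{P0}, the inequalities on $\kappa$ survive small changes of $\MM_i$ and $\MM_i'$. Hence the conclusions hold for an open set of forcings with the given switching times. In particular, the mean of a periodic $\alpha$ need not vanish exactly.
\end{remark}

\section{Preliminary construction and lemmas}\label{S3}

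\subsection{The leaves and the passage near the origin}

The linear flow of $\f^i_x(\vec0)$ leaves $\Om^i$ through the ray of $\Om^0$ adjacent to $\vec v_s^{\,i}$, and enters it through the ray adjacent to $\vec v_u^{\,i}$. By \as{F2}, on each ray the two numbers $\nabla G\cdot(\f^\pm+\ep\g^\pm)$ therefore have the same sign and modulus $\asymp\|\x\|$. From now on we restrict \eqref{PS} to a small neighborhood of $\Ga$ and to small $\ep$. There all crossings are transversal, and the jump matrices of the variational equation are bounded together with their inverses. Solutions are unique in both time directions, and
\begin{equation}\label{lip}
\x(t,s;\cdot)\ \text{ is locally Lipschitz with constant }\ C\eu^{C|t-s|}.
\end{equation}

For each smooth system $\dot\x=\f^i+\ep\g^i$, the Lyapunov--Perron construction gives a local stable and a local unstable leaf at every time $t$, see \cite[Ch.~13]{CL}. It does not use continuity in $t$. The leaves are graphs, smooth in the base point and in $\ep$ uniformly in $t$. Invariance expresses their $t$-derivative through the vector field, so they are regular and continuous in $t$. Straightening them, we get coordinates $(u,v)$, independent of $t$ when $\ep=0$, whose positive axes correspond to $\vec v_u^{\,i}$ and $\vec v_s^{\,i}$. In these coordinates
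\begin{equation}\label{chart}
\dot u=uq_1,\qquad\dot v=vq_2,\qquad \vec q(t,u,v,\ep)=\vec\la+O(|u|+|v|+\ep),
\end{equation}
where $\vec\la=(\la_u^i,\la_s^i)$ and $\vec q=(q_1,q_2)$ is regular.

Let $L_i$ be a short piece of $\Om^0$ around $\ga_i(0)$, parametrized by arc length in the direction $\vec e_i$. Continued along $\ga_i$, the leaves at time $t$ meet $L_i$ at points $p_i^s(t)$ and $p_i^u(t)$. The function
$$\MM_i^\ep(t)=\ep^{-1}\big(p_i^u(t)-p_i^s(t)\big)$$
is regular in $(t,\ep)$ and continuous in $t$. Its value at $\ep=0$ is \eqref{mel}, by the usual computation. Indeed, let $\x$ be the solution through $p_i^u(\tau)$ at time $\tau$. Then $k(t)=\f(\ga_i(t))\wedge\partial_\ep\x(t+\tau)|_{\ep=0}$ solves $\dot k=(\tr\f_x)k+\f\wedge\g$, with $k(0)=\partial_\ep p_i^u\,\f(\ga_i(0))\wedge\vec e_i$. Since $\partial_\ep\x$ is bounded in the past, integration over $]-\infty,0]$ gives the first half of \eqref{mel}. The stable leaf gives the second half. Thus $\MM_i^\ep-\MM_i$ and its $t$-derivative are $O(\ep)$.

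\begin{lemma}\label{passage}
For every small $\zeta>0$ there are $\ell_0,\ep_0>0$ with the following property. Let $\ep\le\ep_0$, $t\in\R$ and $\ell\ge\ell_0$. The solution that crosses $L_i$ at time $t$ at the point $p_i^s(t)\pm\eu^{-\ell}$ next meets $L_+\cup L_-$ at a time $\TT(t,\ell)$, at a point $p_j^u(\TT)\pm\eu^{-\LL(t,\ell)}$ of $L_j$. Here $j=i$ for the upper sign and $j=\bi$ for the lower one. Moreover:
\begin{description}
\item[i)] $\TT-t-\Sigma_{ij}\ell$ and $\LL-\sigma_{ij}\ell$ are $\zeta$-Lipschitz, and are bounded on $\{\ell=\ell_0\}$.
\item[ii)] If $\mathsf c$ is a Lipschitz curve of length at most $1$ in $\{\ell>\ell_0\}$, along which $t\notin D$ and $\TT\notin D$, then
$$\|(\TT\circ\mathsf c)'\|_{BV}+\|(\LL\circ\mathsf c)'\|_{BV}\le C\|\mathsf c'\|_{BV}.$$
\item[iii)] For $t\le s\le\TT$, the position $\x(s)$ is a locally Lipschitz function of $(t,\ell)$, with constant $C\eu^{-c\min\{s-t,\TT-s\}}$.
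\end{description}
\end{lemma}

\begin{proof}
Consider the box $|u|,|v|\le r$. We choose first $r$ small, and then $\ell_0^{-1}$ and $\ep_0$ small. By $o(1)$ we denote terms that become uniformly small in this way.

In the box, $|u|$ increases and $|v|$ decreases exponentially. For the lower sign the solution enters with $u,v>0$, stays in $\Om^i$ and leaves along $\vec v_u^{\,i}$. For the upper sign it enters with $u<0<v$, crosses a ray of $\Om^0$ once, at a time $\SSS(t,\ell)$, and leaves along $\vec v_u^{\,\bi}$. This proves the first assertion.

Put $\vec w=(\ln|u|,\ln|v|)$, so that $\dot{\vec w}=\vec q$. The first and second derivatives of $\vec q$ with respect to $\vec w$ are $O(|u|+|v|)$, and $\int(|u|+|v|)\,dt=O(r)$ along any piece of solution in the box. By Gronwall's inequality, the map $\vec w(s)\mapsto\vec w(s')$ has derivative $I+O(r)$ and bounded second derivatives, however large $s'-s$ is.

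On each of three sections a solution is specified by a pair $(t,\ell)$: on $L_i$ at the start, on the ray of $\Om^0$, where $\eu^{-\ell}$ is the arc length from the origin, and on $L_j$ at the end. Freeze a time $s$, at bounded distance from $t$, at which the solution is in the box. We claim that $\vec w(s)$ is locally Lipschitz in $(t,\ell)$, has bounded second derivatives for $t\notin D$, and satisfies
\begin{equation}\label{dw}
d\vec w=-(\vec\la+o(1))\,dt-(\vec n+o(1))\,d\ell ,
\end{equation}
with $\vec n=(1,0)$, $(1,1)$ and $(0,1)$ respectively.

On the first section, $u(s)=\eu^{-\ell}U_1$ and $v(s)=U_2$, where $U_1,U_2$ are regular functions of $(t,\eu^{-\ell},\ep)$, continuous in $t$ and bounded away from zero. At $\eu^{-\ell}=\ep=0$ they depend only on $s-t$, and $\partial_s\ln|U_k|=q_k$ by \eqref{chart}. This gives \eqref{dw}. The last section is treated in the same way, with time reversed. On the ray, $(u,v)=\eu^{-\ell}(U_1,U_2)$ at time $t$. Here $U_1,U_2$ are regular, non-zero by \as{F1}, and independent of $t$ when $\ep=0$. Flowing from $t$ to $s$ contributes the term in $dt$. The claim is proved.

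The vectors $\vec\la$ and $\vec n$ are independent. So each transition $(t,\ell)\mapsto(t',\ell')$ between consecutive sections is locally bi-Lipschitz and has bounded second derivatives where $t,t'\notin D$. Up to $o(1)$, its differential is determined by $\vec\la\,dt+\vec n\,d\ell=\vec\la\,dt'+\vec n'\,d\ell'$. Hence $(dt'-dt,\,d\ell')$ equals $d\ell$ times
$$\frac{(1,|\la_s|)}{\la_u},\qquad\frac{(1,|\la_s|)}{\la_u+|\la_s|},\qquad\frac{(1,\la_u+|\la_s|)}{\la_u}$$
for the transitions start--end, start--ray and ray--end, with the eigenvalues of the region concerned. Composing, we obtain \eqref{const} and i). We also find that $\SSS-t-\ell/(\la_u^i+|\la_s^i|)$ is $\zeta$-Lipschitz, and that $\SSS,\TT,\LL$ have bounded second derivatives where $t,\SSS,\TT\notin D$.

In the box we have $\|d\x\|\le C\|\x\|\,\|d\vec w\|$ and $\|\x(s)\|\le C\eu^{-c\min\{s-t,\TT-s\}}$. The time spent outside the box is bounded. This gives iii).

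For the lower sign, ii) is the chain rule. For the upper sign, we cut $\mathsf c$ into boundedly many pieces and may assume that it meets only one level $\{\SSS=\theta\}$ with $\theta\in D$. This level is a Lipschitz graph, and the gradients of $\SSS,\TT,\LL$ extend continuously to it from each side. So it is a $C^1$ curve. Polygonal interpolation does not increase $\|\mathsf c'\|_{BV}$, and the variation of a derivative is lower semicontinuous under locally uniform convergence. After a small generic translation, we may thus assume that $\mathsf c$ is a polygon which crosses the level transversely, finitely often and away from its vertices.

Off the crossing points, the variations of $(\SSS\circ\mathsf c)'$, $(\TT\circ\mathsf c)'$ and $(\LL\circ\mathsf c)'$ add up to at most $C\|\mathsf c'\|_{BV}$. Since $\TT$ and $\LL$ are continuous, the jumps of their gradients are normal to the level. So at a crossing point $(\TT\circ\mathsf c)'$ and $(\LL\circ\mathsf c)'$ jump by at most $C|(\SSS\circ\mathsf c)'|$, evaluated from the left. Between two consecutive crossing points $(\SSS\circ\mathsf c)'$ changes sign. Hence each of these values, except the first, is at most the variation of $(\SSS\circ\mathsf c)'$ on the preceding interval. Summing, we get ii).
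\end{proof}

\subsection{The return map}

We fix a small $\zeta$, subject to finitely many conditions below which involve only the eigenvalues and the functions $\MM_i$. Then we take $\ep$ small. The constants $C,c$ may depend on $\zeta$, but those implied in $O(\zeta)$ do not.

A solution has the \emph{state} $(i,t,z)$ if it crosses $L_i$ at time $t$ at the point $p_i^u(t)+\ep z$. Its offset from $p_i^s(t)$ is then $\ep y$, where
$$y=\MM_i^\ep(t)+z .$$
If $|z|\le2\zeta$ and $y\ne0$, the next state is $F(i,t,z)=(j,t_1,z_1)$, with
$$t_1=\TT(t,\ell),\qquad z_1=\pm\ep^{-1}\eu^{-\LL(t,\ell)},\qquad\ell=-\ln|\ep y|,\qquad \pm=\sign y .$$
We write $t_n,z_n,y_n$ for the values along an orbit. By Lemma \ref{passage} i), $F$ is locally bi-Lipschitz, and
\begin{equation}\label{size}
|z_1|\le\beta|y|,\qquad 1+\de_1\le t_1-t\le C\big(|\ln\ep|+\big|\ln|y|\big|\big),
\end{equation}
where $\beta=C\ep^{\min\sigma_{ij}-1-\zeta}$ tends to $0$ with $\ep$. In particular $F$, where defined, maps
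$$X=\{+,-\}\times\R\times[-\zeta,\zeta]$$
injectively into itself. Along a Lipschitz graph $z=\phi(t)$ with $|\phi|,|\phi'|\le2\zeta$ we have $\ell'=-y'/y$. Hence, almost everywhere,
\begin{equation}\label{der}
y\,\frac{dt_1}{dt}=\MM_i-\Sigma_{ij}\MM_i'+O(\zeta),\qquad\Big|\frac{dz_1}{dt}\Big|\le C\beta .
\end{equation}

\begin{lemma}\label{entry}
There is an open neighborhood $U$ of $\Ga$, independent of $\ep$, such that all solutions starting in $U$ exist for all future times. For fixed $s$ and almost every $\xxi\in U$, the solution $\x(\cdot,s;\xxi)$ reaches a state in $X$ with an infinite $F$-orbit, and never meets $\Om^0$ at a time in $D$. The points $\xxi$ that lead to a given null subset of $X$ form a null set. Solutions issuing from $X$ stay in a compact subset of $U$.
\end{lemma}

\begin{proof}
If $U$ and $\ep$ are small, a solution starting in $U$ either lies on a stable leaf or reaches some $L_i$ with a small offset $d_0$ from $p_i^s$. By Lemma \ref{passage} i), the successive offsets satisfy $|d_{n+1}|\le C\ep+|d_n|/2$. Unless one of them vanishes, they become $O(\ep)$, and then the next state is in $X$. From then on the solution stays within a distance from $\Ga$ that tends to $0$ with $\ep$. The assertions on null sets hold because the flow and the maps from $\xxi$ to the successive crossing data are locally bi-Lipschitz.
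\end{proof}

\emph{Until the end of \S\ref{S4} we assume \as{P0} and $\kappa>1$.} Fix $\kappa_1\in\,]1,\kappa[$. In the setting of Theorem \ref{mixing} we take $\kappa_1>2$, and also $\kappa_1\de_0>\bar l$ if the second alternative of \as{P1} is used.

By \as{P0} there is $c_1>0$ such that $|\MM_i|\le c_1$ implies $|\MM_i-\Sigma_{ij}\MM_i'|\ge\kappa c_1$ for both $j$. If $|\MM_i|>c_1$ and $\zeta$ is small, then $y$ has the sign of $\MM_i$, and the definition of $\kappa$ applies. In either case, for the sign $j$ selected by $y$,
\begin{equation}\label{lower}
|\MM_i-\Sigma_{ij}\MM_i'|\ge\kappa\max\{|\MM_i|,c_1\}.
\end{equation}
For small $\zeta$, \eqref{der} now gives
\begin{equation}\label{exp}
\Big|\frac{dt_1}{dt}\Big|\ge\kappa_1,\qquad\Big|\frac{dt_1}{dt}\Big|\asymp\frac1{|y|},\qquad\Big|\frac{d\ell}{dt_1}\Big|\le C .
\end{equation}
It also shows that $t_1$ is monotone on every interval on which $t\notin D$ and $y\ne0$. Comparing \eqref{exp} with \eqref{size}, we get
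\begin{equation}\label{chi}
|dt_1/dt|\ge\eu^{\chi(t_1-t)},\qquad\chi=c/|\ln\ep| .
\end{equation}

\subsection{Arcs and their images}

An \emph{arc} is a graph $W=\{(i,t,\phi(t))\mid t\in I\}$, where the \emph{base} $I$ is an open interval contained in a gap, $\phi$ is Lipschitz, and $\sup|\phi|$, $\sup|\phi'|$, $\Var\phi'$ are at most $\zeta$. We write $|W|=|I|$, and $t(W)$ for the left end of the gap containing $I$. The measure $dt$ on $W$ is denoted by $\len_W$, and $\pr_W=\len_W/|W|$.

By \as{P0}, $I$ splits into boundedly many intervals on each of which $|y|\ge c$, or $y'$ keeps its sign and $|y'|\ge c$. Hence
\begin{equation}\label{sub}
\len_W\{|y|\le r\}\le Cr\qquad\text{for all }r>0 .
\end{equation}
A \emph{branch} of $W$ is a component of $\{t\in I\mid y\ne0,\ t_1\notin D\}$. We identify it with the inverse $h$ of the map $t\mapsto t_1$ on it, and write $y_h$ for the supremum of $|y|$ on it.

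\begin{lemma}\label{branch}
The image of each branch is an arc. On a branch, $|y|\asymp y_h$, $|h'|\asymp y_h$ and $\Var\ln|h'|\le C$. Moreover, for all $r>0$,
\begin{equation}\label{sum}
\sum_{y_h\le r}\sqrt{y_h}\le C\sqrt r .
\end{equation}
\end{lemma}

\begin{proof}
On a branch, $t_1$ varies by at most $\de_1$. So by \eqref{exp} the curve $\mathsf c(t)=(t,\ell(t))$ has bounded length, and $|h'|\asymp|y|\asymp y_h$. From $\ell'=-y'/y$ and $\Var y'\le C$ we get $\|\mathsf c'\|_{BV}\le C/y_h$. By Lemma \ref{passage} ii), the $BV$ norms of $dt_1/dt$ and $d\LL/dt$ are at most $C/y_h$. Hence $\Var\ln|h'|\le C$. The slope of the image is $-z_1(d\LL/dt)/(dt_1/dt)$, and its $BV$ norm is at most $C\beta\le\zeta$.

All branches but at most two are mapped onto a whole gap, and so have length at least $cy_h$. By \eqref{sub}, the number of branches with $r/2<y_h\le r$ is bounded independently of $r$. This gives \eqref{sum}.
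\end{proof}

Iterating, we obtain the \emph{$n$-branches} of $W$. They cover $W$ up to a countable set, and $F^n$ maps each of them onto an arc.

\begin{lemma}\label{back}
Let $W'$ be contained in the image of an $n$-branch of $W$, and let $t(W)+\de_1\le s\le t(W')$. At time $s$, the solutions through $W'$ are within $C\eu^{-c\chi(t(W')-s)}$ of one another.
\end{lemma}

\begin{proof}
We parametrize these solutions by $t_n$ and estimate $d\x(s)/dt_n$. Let $t_k\le s\le t_{k+1}$. Combining \eqref{chi} first with \eqref{lip}, and then with Lemma \ref{passage} iii) and \eqref{exp}, we get the two bounds
$$C\eu^{C(s-t_k)}\eu^{-\chi(t_n-t_k)}\qquad\text{and}\qquad C\eu^{-c\min\{s-t_k,\,t_{k+1}-s\}}\eu^{-\chi(t_n-t_{k+1})}.$$
Use the first if $s-t_k\le\frac{\chi}{2C}(t_{k+1}-t_k)$, and the second otherwise.
\end{proof}

\section{A coupling argument}\label{S4}

In this section we assume in addition that $\g^\pm$ is periodic, or that $\kappa_1>2$.

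\subsection{Growth of arcs}

A \emph{family} is a finite measure on $X$ together with a representation $\GG=\int\len_W\,d\pi(W)$, where $\pi$ is a positive measure on the set of arcs. Its weighted number of arcs is
$$Z_\theta(\GG)=\int\eu^{a_0(t(W)-\theta)}\,d\pi(W).$$
The exponent $a_0>0$ will be decreased once more in Lemma \ref{growth}. For now, by \eqref{size}, we take $a_0\le c/|\ln\ep|$ so that the image $W'$ of a branch $h$ of $W$ satisfies
\begin{equation}\label{weight}
t(W')-t(W)\ge1,\qquad\eu^{a_0(t(W')-t(W))}\le Cy_h^{-1/2}.
\end{equation}
If $\rho\ge0$ has bounded variation on the base of $W$, we regard $\rho\len_W$ as a family by writing $\rho=\int_0^\infty 1_{\{\rho>r\}}dr$ and splitting the sets $\{\rho>r\}$ into intervals. By the coarea formula, the mass of $\pi$ is at most $\|\rho\|_{BV}$.

The measure $F^n_*\len_W$ has density $|h'|$ on the image of the $n$-branch $h=h_1\circ\dots\circ h_n$. By Lemma \ref{branch},
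\begin{equation}\label{nbranch}
\|h'\|_{BV}\le Cn\min\{\kappa_1^{-n},\,C^ny_{h_1}\cdots y_{h_n}\}.
\end{equation}
Together with \eqref{sum} and \eqref{weight}, this shows that $F^n_*\len_W$ is a family with
\begin{equation}\label{crude}
Z_{t(W)}(F^n_*\len_W)\le C^n .
\end{equation}

\begin{lemma}\label{growth}
There are $m\ge1$, $\de\in\,]0,\de_0]$ and $a_0>0$ such that $Z_{t(W)}(F^m_*\len_W)\le\frac12$ whenever $|W|<\de$.
\end{lemma}

\begin{proof}
Let $N_m=2^m$ if $\kappa_1>2$, and $N_m=2m+1$ otherwise. Fix $m$ with $CmN_m\kappa_1^{-m}\le1/8$. Call an $m$-branch \emph{deep} if $y_{h_k}\le r$ for some $k$. By \eqref{sum}, \eqref{weight} and \eqref{nbranch}, the deep branches contribute at most $C^m\sqrt r$ to $Z_{t(W)}$. Fix $r$ so that this is at most $1/4$. Then take $a_0$ so small that every other branch has weight at most $2$. It remains to show that a short enough arc has at most $N_m$ branches that are not deep.

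If a short arc has a branch with $y_h>r$, then $|y|\ge r/2$ on the whole arc. Its image is then at most $C/r$ times longer, so the arc has at most two branches. Repeating this $m$ times gives the bound $2^m$.

Now let $\g^\pm$ be periodic. Call a set \emph{steep} if $|z-\tilde z|\ge2\zeta|t-\tilde t|$ for any two of its points. A steep set meets an arc at most once. Take two distinct points, close to a point where $y\ne0$, with $t,\tilde t$ in the closure of one gap. If this pair is not steep, neither is its image, by \eqref{der} and \eqref{exp}. If $t=\tilde t$, the image is again not steep, because $|t_1-\tilde t_1|\ge c|\ell-\tilde\ell|$ and $|z_1-\tilde z_1|\le C\beta|\ell-\tilde\ell|$.

Recall that $F$ is a local homeomorphism. Consider the local preimage of a steep simple path starting at $F(Q)$. By the second observation, $t$ is strictly monotone along it. So an initial piece of it lies over the closure of one gap, and by the first observation this piece is steep.

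Let $Q\in X$ be a point where $F^m$ is defined, and let $1\le k\le m$. Near $Q$, the set $\{t_k\in D\}$ is either empty or the preimage under $F^k$ of two vertical segments starting at $F^k(Q)$. By induction it is contained in two steep paths. So an arc in a small neighborhood of $Q$ is cut at most $2m$ times. A branch that is not deep lies in the set where $|y_k|\ge cr$ for all $k<m$, and this set is compact modulo the period. A finite covering of it gives $\de$.
\end{proof}

An arc is \emph{long} if $|W|\ge\de$. We define a Markov chain $W_0,W_1,\dots$ on arcs. Given $W_0=W$, write $F^m_*\len_W=\int\len_{W'}d\pi(W')$ as above and choose $W_1$ with law $|W'|\,d\pi(W')/|W|$. Then $\E\,\pr_{W_1}=F^m_*\pr_W$. Consequently,
\begin{equation}\label{mart}
\pr_{W_n}(\Phi)\ \text{ is a bounded martingale if $\Phi$ is bounded and }\Phi\circ F=\Phi .
\end{equation}
Moreover, by Lemma \ref{growth} and \eqref{crude},
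\begin{equation}\label{drift}
\E\,\frac{\eu^{a_0(t(W_1)-t(W))}}{|W_1|}\le\begin{cases}1/(2|W|)&\text{if }|W|<\de,\\ C^m/|W|&\text{always.}\end{cases}
\end{equation}
Let $W^*$ be the first long arc among $W_1,W_2,\dots$. Let $W^\theta$ be the first long arc among $W_0,W_1,\dots$ with $t(\cdot)\ge\theta$.

\begin{lemma}\label{return}
For every arc $W$ we have $\E\,\eu^{a_0(t(W^*)-t(W))}\le K/|W|$. If $W$ is long and $t(W)\le\theta$, then $\E\,\eu^{a_0(t(W^\theta)-\theta)}\le K$.
\end{lemma}

\begin{proof}
By \eqref{drift}, the sequence $\eu^{a_0t(W_n)}/|W_n|$, $n\ge1$, stopped at $W^*$, is a supermartingale. Since $t(W_n)\to\infty$ and $|W_n|\le\de_1$, the arc $W^*$ exists almost surely and the first bound follows. Let $s_0<s_1<\dots$ be the values of $t(\cdot)$ at the successive long arcs. They are at least $1$ apart, so
$$\E\,\eu^{a_0(t(W^\theta)-\theta)}\le1+\E\sum_{s_k<\theta}\eu^{a_0(s_{k+1}-\theta)}\le1+K\,\E\sum_{s_k<\theta}\eu^{a_0(s_k-\theta)}\le K .\qedhere$$
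\end{proof}

\subsection{Coupling of nearby arcs}

Two arcs are \emph{$\eta$-close}, where $0<\eta\le2\zeta$, if they have the same sign $i$ and the same base, and $|\phi-\tilde\phi|\le\eta$.

\begin{lemma}\label{couple}
Let $W,\tilde W$ be $\eta$-close, and put $\eta_n=(C\beta)^n\eta$. There are decompositions into positive measures
$$\len_W=\nu_\infty+\sum_{n\ge1}\nu_n,\qquad\len_{\tilde W}=\tilde\nu_\infty+\sum_{n\ge1}\tilde\nu_n$$
with the following properties.
\begin{description}
\item[i)] $F^n_*\nu_n$ and $F^n_*\tilde\nu_n$ are families with $Z_{t(W)}\le C^n$. They have the same mass, which is at most $C^n\sqrt{\eta_{n-1}}$.
\item[ii)] $\nu_\infty$ and $\tilde\nu_\infty$ are the marginals of a measure $\Xi$ on $W\times\tilde W$. For $\Xi$-almost every pair and every $k\ge0$, the two solutions satisfy $\|\x(s)-\tilde{\x}(s)\|\le C\eta_k$ when $t_k\le s\le t_{k+1}$ and $s\ge\tilde t_0$.
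\end{description}
\end{lemma}

\begin{proof}
We first treat one step. For a fixed sign of $y$, Lemma \ref{passage} i) lets us regard $\ell$ and $\LL$ as Lipschitz functions of $(t,t_1)$, with $\partial_t\ell=-1/\Sigma_{ij}+O(\zeta)$. Put $Y(t,t_1)=\pm\ep^{-1}\eu^{-\ell(t,t_1)}$. The point of $\tilde W$ over $s$ has this sign and returns at time $t_1$ if and only if
\begin{equation}\label{partner}
\MM_i^\ep(s)+\tilde\phi(s)-Y(s,t_1)=0 .
\end{equation}
Let $h$ be a branch of $W$ and $t=h(t_1)$. At $s=t$ the left side of \eqref{partner} has modulus at most $\eta$. Its derivative in $s\in I$ is
$$\MM_i'(t)-\MM_i(t)/\Sigma_{ij}+O(\zeta+|s-t|).$$
By \eqref{lower}, this keeps its sign and stays away from zero for $|s-t|\le c_2$, with bounds and $c_2$ independent of $\zeta$. So there is $C_1$, also independent of $\zeta$, with the following property. If $t$ is farther than $C_1\eta$ from $\partial I$, then \eqref{partner} has a unique solution $\tilde h(t_1)$ within $c_2$ of $t$, and $|\tilde h-h|\le C_1\eta$. We take $4C_1\zeta\le c_2$.

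The admissible values of $t_1$ form an interval $J_h$. On it $\tilde h$ is continuous, hence a restriction of a branch of $\tilde W$. The same uniqueness, applied to $W$, shows that distinct points of $W$ have distinct partners. Since $\ell$ and $\LL$ are Lipschitz in $(t,t_1)$, on $J_h$ we have $|\tilde y|\asymp y_h$ and $|z_1-\tilde z_1|\le C\beta\eta$. By Lemma \ref{branch}, $\|h'-\tilde h'\|_{BV}\le Cy_h$ there.

Cut $J_h$ into intervals of length at most $l$. On each of them,
$$\int|h'-\tilde h'|\le2C_1\eta+l\Var(h'-\tilde h').$$
Taking $l=\sqrt{\eta/y_h}$ if $\eta\le y_h$, and using the trivial bound otherwise, we get
$$\int_{J_h}|h'-\tilde h'|\le C\sqrt{\eta y_h}.$$
We \emph{match} the density $\min\{|h'|,|\tilde h'|\}1_{J_h}$ on the two image arcs. By \eqref{sum}, the unmatched parts of $F_*\len_W$ and $F_*\len_{\tilde W}$ have equal mass, at most $C\sqrt\eta$. Each matched density has $BV$ norm at most $Cy_h$. So by \eqref{sum} and \eqref{weight}, the matched and the unmatched parts are families with $Z_{t(W)}\le C$. The matched part is a mixture of pairs of $\eta_1$-close arcs.

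Apply the same step to these pairs, and so on. Let $\nu_n,\tilde\nu_n$ be the parts left unmatched at step $n$, pulled back by $F^n$. This gives i).

After step $n$, pair the points of matched arcs that have the same time coordinate, and pull back. We obtain a measure $\Xi_n$ on $W\times\tilde W$. Its pairs follow the same loops up to step $n$ and satisfy $t_n=\tilde t_n$. Since $|\tilde h'|\le1$, they also satisfy $|t_k-\tilde t_k|\le C_1\eta_k+|t_{k+1}-\tilde t_{k+1}|$. Hence
\begin{equation}\label{tk}
|t_k-\tilde t_k|\le2C_1\eta_k\qquad\text{for }k\le n.
\end{equation}
The marginals of $\Xi_n$ decrease to $\nu_\infty,\tilde\nu_\infty$. Let $\Xi$ be a weak limit point of $\Xi_n$. For $\Xi$-almost every pair both orbits are infinite. Each $F^k$ is continuous on its open domain, so almost every pair follows the same loops forever and satisfies \eqref{tk} for all $k$. Finally, by Lemma \ref{passage} iii), the position during the $k$-th passage is a Lipschitz function of $(t_k,t_{k+1})$. Since velocities are bounded, ii) follows.
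\end{proof}

The constants $C$ in this lemma do not depend on $\ep$, while $\beta\to0$. So for small $\ep$ we have, for each of the constants that occur below,
\begin{equation}\label{series}
\sum_{n\ge1}C^n\eta_{n-1}^{1/4}\le K\eta^{1/4}.
\end{equation}

\subsection{Loss of memory}

In this subsection we assume the hypotheses of Theorem \ref{mixing}, and $\zeta<\bar c/4$. The next lemma says that some image of a long arc crosses the stable leaf. A part of it then lingers near the origin and comes back, close to the unstable leaf, at any late time that we prescribe.

\begin{lemma}\label{regen}
There is $K$ such that for every $\eta>0$ there is $R_1$ with the following property. Let $W$ be long, $R\ge R_1$ and $J=[t(W)+R,\,t(W)+R+1]$. Then there are $n\le K$ and at most $K$ arcs $V_k$, with sign $+$ and $|z|\le\eta$, whose bases partition $J$ up to finitely many points. Each $V_k$ lies in the image of an $n$-branch of $W$, and $F^n_*\pr_W$ has density at least $K^{-1}\eu^{-CR}$ on it.
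\end{lemma}

\begin{proof}
By \eqref{sub}, a long arc $W'$ contains a point where $|y|\ge c\de$. The component of $\{y\ne0\}$ through this point is mapped monotonically onto a time interval of length at least $\kappa_1|W'|$. Indeed, that interval is unbounded unless the component is all of $W'$. Choose a subinterval of length $\kappa_1|W'|$ containing the image of the point. By \eqref{exp}, $|y|\ge c\de$ on its preimage, with a smaller $c$. This subinterval contains either a whole gap or an interval of length $\kappa_1|W'|/2$ disjoint from $D$.

Since $\kappa_1>2$, after boundedly many such steps we reach an arc over a whole gap. If the second alternative of \as{P1} is used, we make one more step and keep the whole subinterval, whose length exceeds $\bar l$. In both cases we find a connected graph in $F^{n-1}(W)$ on which $y$ takes values above $\bar c/2$ and below $-\bar c/2$. It lies over an interval of bounded length, at times at most $t(W)+K$, and it carries density at least $1/K$.

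Choose the sign of $y$ that leads to $L_+$, and a subinterval on which $y$ keeps this sign while $|y|$ goes from $\bar c/2$ to $0$. There the next crossing time is continuous, has boundedly many intervals of monotonicity, and runs from a value at most $t(W)+K$ to $+\infty$. So for large $R$ the interval $J$ splits into at most $K$ intervals, each covered by one branch. On these, $cR-K\le\ell\le CR+K$ by Lemma \ref{passage} i). The bounds on $z$ and on the density now follow from \eqref{size} and \eqref{exp}.
\end{proof}

Fix $\tau\in\R$ and a $1$-Lipschitz function $\varphi$ bounded by $1$. For a state in $X$ let $\Phi=\varphi(\x(\tau))$, where $\x$ is the solution through it. If this solution is not defined at $\tau$, let $\Phi=0$. Then $\Phi\circ F=\Phi$.

\begin{proposition}\label{memory}
There are $K>0$ and $a\in\,]0,a_0/2]$, independent of $\tau$ and $\varphi$, such that for all long arcs $W,\tilde W$ with $t(W),t(\tilde W)\le\theta$,
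$$|\pr_W(\Phi)-\pr_{\tilde W}(\Phi)|\le K\eu^{-a(\tau-\theta)} .$$
\end{proposition}

\begin{proof}
Let $a\le a_0/2$ and $\iota>0$, and put $E(\theta)=\eu^{a(\theta-\tau)}+\iota$. Let $A$ be the supremum of $|\pr_W(\Phi)-\pr_{\tilde W}(\Phi)|/E(\theta)$ over all $\theta,W,\tilde W$ as in the statement. It is finite. We bound it independently of $\iota$, $\tau$ and $\varphi$, using that $E(\theta+s)\le\eu^{as}E(\theta)$ for $s\ge0$.

\emph{Step 1.} Let $\GG,\tilde\GG$ be families of equal mass $\mathfrak m$, both with $Z_\theta\le Z$. Draw an arc from each, with laws $|W|d\pi/\mathfrak m$ and $|W|d\tilde\pi/\mathfrak m$, and run the two chains until $W^*$ and $\tilde W^*$. By Lemma \ref{return}, $\E\,\eu^{a_0(t(W^*)-\theta)}\le KZ/\mathfrak m$, and likewise for $\tilde W^*$. By \eqref{mart}, the definition of $A$ and Jensen's inequality,
\begin{equation}\label{st1}
|\GG(\Phi)-\tilde\GG(\Phi)|\le AE(\theta)\,\mathfrak m\,(1+KZ/\mathfrak m)^{a/a_0}.
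\end{equation}

\emph{Step 2.} If $V,\tilde V$ are $\eta$-close arcs, then
\begin{equation}\label{st2}
|\len_V(\Phi)-\len_{\tilde V}(\Phi)|\le K(A\eta^{1/4}+1)\,E(t(V)).
\end{equation}
This is trivial if $\tau<t(V)+\de_1$. Otherwise we use Lemma \ref{couple}. The right side of \eqref{st1} is at most $AE(\theta)(\mathfrak m+\sqrt{KZ\mathfrak m})$. So by \eqref{series} the terms $\nu_n,\tilde\nu_n$ contribute at most $KA\eta^{1/4}E(t(V))$ in total. By \eqref{crude}, the terms $\nu_\infty,\tilde\nu_\infty$ contribute at most
$$\sum_{k\ge0}C\eta_k\,\len_V\{t_{k+1}\ge\tau\}\le K\sum_{k\ge0}\eta_kC^{k+1}\eu^{-a_0(\tau-t(V))}\le KE(t(V)).$$

\emph{Step 3.} Let $W$ be long with $t(W)\le\theta$, so that $\pr_W(\Phi)=\E\,\pr_{W^\theta}(\Phi)$. By Lemma \ref{return} there is a uniform $R_0$ such that the event $t(W^\theta)\le\theta+R_0$ has probability $q\ge1/2$. Given $\eta$, put $R=R_0+R_1$ and $J=[\theta+R,\theta+R+1]$. On this event apply Lemma \ref{regen} to $W^\theta$ and $J$. Let $2p\le1$ be a lower bound for the densities, depending only on $\eta$. Replace $\pr_{W^\theta}$ by $F^n_*\pr_{W^\theta}$, which does not change the integral of $\Phi$, and remove $(p/q)\sum_k\len_{V_k}$ from it.

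After taking expectations, we have removed mass $p$. What remains is a family $\GG$ of mass $1-p$. By Lemma \ref{return} and \eqref{crude}, $Z_\theta(\GG)$ is bounded by a constant that may depend on $\eta$ but not on $a$. Compare each $V_k$ with the arc $z=0$ over the same base. By \eqref{st2},
$$\Big|\pr_W(\Phi)-\GG(\Phi)-p\int_J\Phi(+,t,0)\,dt\Big|\le pK(A\eta^{1/4}+1)\,\eu^{a(R+1)}E(\theta),$$
where $K$ depends neither on $\eta$ nor on $a$. The same holds for $\tilde W$, with the same integral over $J$. Subtracting and using \eqref{st1}, we find
$$A\le2pK\eu^{a(R+1)}(A\eta^{1/4}+1)+(1-p)K_\eta^{a/a_0}A .$$
Fix $\eta$ with $16K\eta^{1/4}\le1$. Then fix $a$ so small that $\eu^{a(R+1)}\le2$ and $(1-p)K_\eta^{a/a_0}\le1-p/2$. We get $A\le(1-p/4)A+4pK$, that is, $A\le16K$. Now let $\iota\to0$.
\end{proof}

\section{Proof of the main results}\label{S5}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
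a) Take $U$ and a typical $\xxi$ as in Lemma \ref{entry}. The solution never crosses $\Om^0$ at a switching time, so each of its states depends on $\xxi$ through a local diffeomorphism. Choose the variation of $\xxi$ that moves its first state in $X$ in the direction $\partial_t$. By \eqref{der} and \eqref{exp}, all its images have slope at most $\zeta$. By \eqref{chi}, the variation of $t_n$ is at least $\eu^{\chi(t_n-t_0)}$ in modulus. By transversality it is at most $C$ times the variation of the position just before the crossing. Hence the upper limit in a) is at least $\chi$.

b) We work modulo $P$. Call a Borel set $B\subset X$ \emph{asymptotic} if membership in $B$ depends only on the set of limit points of the empirical measures of the solution. Then $1_B\circ F=1_B$. By Lemma \ref{couple} and \eqref{series}, $|\len_W(B)-\len_{\tilde W}(B)|\le K\eta^{1/4}$ for $\eta$-close arcs.

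Give the set of arcs the topology of convergence of the endpoints and uniform convergence of the rescaled graphs. Each set $\{|W|\ge l\}$, $l>0$, is compact. On it the functions $W\mapsto\pr_W(B)$, with $B$ asymptotic, are equicontinuous.

Suppose that an asymptotic set $B$ has positive measure on some arc. By Lebesgue's density theorem, $\pr_W(B)>3/4$ for a subarc $W$. Since $\pr_W(B)=\E\,\pr_{W^*}(B)$, the same inequality holds for some long arc. By compactness and equicontinuity,
\begin{equation}\label{finite}
\begin{array}{c}\text{there is a bound on the number of disjoint asymptotic sets,}\\ \text{each of which has positive measure on some arc.}\end{array}
\end{equation}

Now fix any arc $W$, and let $\Pi_n$ be the average of the laws of $W_0,\dots,W_{n-1}$. By \eqref{drift}, $\E\,|W_k|^{-1}$ is bounded. So a subsequence of $\Pi_n$ converges to a probability measure $\Pi$ with $\int|V|^{-1}d\Pi(V)<\infty$. For each fixed value of $t(W_k)-s\ge0$, the estimate of Lemma \ref{back} holds for $W_k$ when $k$ is large, and it is a closed condition. Hence $\Pi$-almost every arc is unstable.

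The measure $\nu=\int\pr_V\,d\Pi(V)$ is a weak limit of the averages of $F^{mk}_*\pr_W$. Since $F^m$ is defined and continuous $\nu$-almost everywhere, $\nu$ is $F^m$-invariant. By \eqref{crude}, the return time $t_m-t_0$ is $\nu$-integrable. By Birkhoff's theorem, the empirical measures of $\nu$-almost every solution converge to the suspension of an ergodic component of $\nu$. By \eqref{finite}, this limit takes finitely many values, up to a $\nu$-null set. Each value is ergodic, and is the suspension of the restriction of $\nu$ to its basin. So it is an SRB measure whose basin has positive measure on some arc.

By \eqref{finite} again, only finitely many measures arise as $W$ varies. Let $B$ be the complement in $X$ of their basins. For every arc $W$, \eqref{mart} and continuity give
$$\pr_W(B)=\int\pr_V(B)\,d\Pi_n(V)\longrightarrow\nu(B)=0 .$$
Applying this to the arcs $z=\text{const}$, we see that $B$ is a null set. Lemma \ref{entry} concludes the proof.
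\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
In the symmetric case $F$ commutes with the exchange of the two loops, and we identify them. In either case there are $i$ and $t_*\notin D$ such that $\MM_i(t_*)\ne0$, the next loop $j$ is (identified with) $i$, and
$$q:=|1-\Sigma_{ij}\MM_i'(t_*)/\MM_i(t_*)|<1 .$$
Consider the box $|t-t_*|\le\zeta$, $|z|\le\zeta^2$. By Lemma \ref{passage} i), \eqref{size} and \eqref{der}, on this box
$$|\partial_tt_1|\le q+O(\zeta),\qquad\zeta|\partial_zt_1|=O(\zeta),\qquad|z_1|+\|\nabla z_1\|\le C\beta .$$
So for small $\zeta$ and then small $\ep$, $F$ is a contraction there in the norm $\max\{|t|,|z|/\zeta\}$.

The return time of $(i,t_*,0)$ is continuous in $\ep>0$ and tends to $+\infty$ as $\ep\to0$. For each large $k$ it therefore equals $t_*+kP$ at some $\ep_k$, and $\ep_k\to0$. For $\ep$ close to $\ep_k$, the map $F$ followed by the time shift by $-kP$ sends the box into its interior. Its attracting fixed point gives an asymptotically stable solution of period $kP$ or $2kP$.
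\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mixing}}]
For a long arc $W$ with $t(W)+\de_1\le\tau$, the law of $\x(\tau)$ under $\pr_W$ is carried by a fixed compact subset of $U$. By Proposition \ref{memory}, these laws converge weakly as $t(W)\to-\infty$. Call the limit $\mu_\tau$. Then for all long arcs
\begin{equation}\label{conv}
|\pr_W(\Phi)-\mu_\tau(\varphi)|\le K\eu^{-a(\tau-t(W))}.
\end{equation}
Continuity of the flow gives $\x(t,s;\cdot)_*\mu_s=\mu_t$. In the periodic case $\mu_{t+P}=\mu_t$ by construction. Below we decrease $a$ when necessary.

a) For an arbitrary arc, \eqref{mart}, \eqref{conv} and Lemma \ref{return} give
$$|\pr_W(\Phi)-\mu_\tau(\varphi)|\le K\eu^{-a(\tau-t(W))}/|W| .$$
By Lemma \ref{entry}, the law under $\nu$ of the first state in $X$ is absolutely continuous. So it is a limit in total variation of finite mixtures of uniform measures on rectangles, each lying over a gap. These rectangles are unions of arcs $z=\text{const}$, and a) follows.

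c) Let $W$ be long and $t(W)+\de_1\le s\le\tau$. Put $\Psi=\psi(\x(s))$ and $\theta=(s+\tau)/2$. By \eqref{mart},
$$\pr_W\big((\Phi-\mu_\tau(\varphi))\Psi\big)=\E\,\pr_{W^\theta}\big((\Phi-\mu_\tau(\varphi))\Psi\big).$$
By Lemma \ref{back}, $\Psi$ is constant on $W^\theta$ up to an error $C\eu^{-c\chi(\theta-s)}$. By \eqref{conv} and Lemma \ref{return}, $\E\,|\pr_{W^\theta}(\Phi)-\mu_\tau(\varphi)|\le K\eu^{-a(\tau-\theta)}$. Hence, with a smaller $a$,
\begin{equation}\label{cor}
\big|\pr_W\big((\Phi-\mu_\tau(\varphi))\Psi\big)\big|\le K\eu^{-a(\tau-s)} .
\end{equation}
The integrand is a continuous function of $\x(s)$. Letting $t(W)\to-\infty$, we obtain c).

b) By \eqref{cor}, the time average in b), started after $t(W)+\de_1$, has second moment $O(1/T)$ under $\pr_W$, for every long arc $W$. So it tends to $0$ almost surely along $T=k^2$. Since the integrand is bounded, it tends to $0$ along all $T$. We conclude by Fubini's theorem and Lemma \ref{entry}. In the periodic case, b) for a countable dense set of periodic $\varphi$ shows that almost all solutions are in the basin of $P^{-1}\mu_t\,dt$. This proves the last assertion of the theorem.

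d) Let $B$ be an open ball of small radius $r$, and let $W$ be long with $t(W)+\de_1\le\tau$. Suppose that two solutions cross $W^\tau$ at times $t<\tilde t$ and are both in $B$ at time $\tau$. At time $\tilde t$ one of them is on $\Om^0$, and by \as{K} the other is at distance at least $c(\tilde t-t)$ from $\Om^0$. By \eqref{lip}, $\tilde t-t\le Cr\eu^{C(t(W^\tau)-\tau)}$. So, by Lemma \ref{return},
$$\pr_W\{\x(\tau)\in B\}\le\E\min\big\{1,Kr\eu^{C(t(W^\tau)-\tau)}\big\}\le Kr^{a_0/C}.$$
Letting $t(W)\to-\infty$, we obtain d).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fast}}]
By \eqref{mel}, $\MM_i(\tau)=\int k(t)\alpha(\omega(t+\tau))\,dt$. The kernel $k$ is smooth on each closed half-line, decays exponentially with its derivatives, and has the jump $\Delta_i$ at $t=0$. Integrating by parts and then differentiating in $\tau$, we get
\begin{align*}
\omega\MM_i(\tau)&=-\Delta_iH'(\omega\tau)-\int k'(t)H'(\omega(t+\tau))\,dt,\\
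\MM_i'(\tau)&=-\Delta_i\alpha(\omega\tau)-\int k'(t)\alpha(\omega(t+\tau))\,dt .
\end{align*}
A second integration by parts shows that both integrals are $O(1/\omega)$. So for large $\omega$ we have $|\MM_i|\le C/\omega$ and $|\MM_i'|\ge c$, with $C,c$ independent of $\omega$. This gives \as{P0} and $\kappa\ge c\omega$.

Let $\de_0,\de_1$ refer to the signal $\alpha$. On each of its gaps, $H'$ is monotone with slope bounded away from $0$. Hence the mean of $|H'|$ over long intervals is bounded below. The mean of $H'$ tends to $0$ uniformly, because $H$ is bounded. So for some $l_0$ and $c$, the function $H'$ takes values above $c$ and below $-c$ on every interval of length $l_0$. The gaps of the forcing have length at least $\de_0/\omega$. Therefore \as{P1} holds with $\bar l=l_0/\omega$ once $\omega$ is large and $\kappa\de_0>l_0$.
\end{proof}

\section{Examples}\label{S6}

Let $\Om=\,]-2,2[^2$ and $G=-x_2$. Put $\varsigma=\sign x_2$ and $Y=x_2+\varsigma x_1^2$, and consider the symmetric system
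\begin{equation}\label{ex}
\begin{aligned}
\dot x_1&=2Y-x_1,\\
\dot x_2&=2x_1-Y-2\varsigma x_1(2Y-x_1)+\ep\,\alpha(t)\,x_1 .
\end{aligned}
\end{equation}
In each half-plane $\dot Y=2x_1-Y+\ep\alpha x_1$. So $\la_u^\pm=1$, $\la_s^\pm=-3$, $\vec v_u^{\,\pm}=\mp(1,1)$, $\vec v_s^{\,\pm}=\pm(1,-1)$, and all the $\Sigma_{ij}$ equal $1$. The loops are $\ga_-=-\ga_+$ and
$$\ga_+(t)=\begin{cases}(\eu^t,\ \eu^t-\eu^{2t}),&t\le0,\\(\eu^{-3t},\ \eu^{-6t}-\eu^{-3t}),&t\ge0.\end{cases}$$
Thus \as{F0}, \as{F1}, \as{F2} and \as{K} hold. We have $\tr\f_x^\pm=-2$, $\vec e_+=(-1,0)$, $\f^-(\ga_+(0))=(1,-1)$ and $\f^+(\ga_+(0))=(-3,-3)$. Both Melnikov functions are therefore equal to
$$\MM(\tau)=\int_0^\infty\eu^{-4t}\big[\alpha(\tau+t)-\alpha(\tau-t)\big]dt .$$

\begin{example}
Let $\alpha=\pm1$ change sign at every point of $D$. The switching times are arbitrary, apart from the bounds $\de_0$ and $\de_1$ on the gaps.
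\end{example}

On a gap where $\alpha=1$ put
$$A(\tau)=\int_0^\infty\eu^{-4t}[1-\alpha(\tau-t)]\,dt,\qquad B(\tau)=\int_0^\infty\eu^{-4t}[1-\alpha(\tau+t)]\,dt .$$
Both functions are bounded below by a positive constant, and $A'=-4A$, $B'=4B$. Hence
$$\MM=A-B,\qquad\MM'=-4(A+B).$$
On the other gaps the signs are reversed. So \as{P0} holds and $|\MM'|\ge4|\MM|$, which gives $\kappa\ge3$. Theorem \ref{main} thus applies to \emph{every} such signal, fast or slow.

At the left end of a gap where $\alpha=1$ we have $A\ge\frac12(1-\eu^{-4\de_0})$ and $B\le\frac12\eu^{-4\de_0}$. At the right end the roles are exchanged. So \as{P1} holds if $\de_0>\frac14\ln2$. If all gaps have the same length $\de_0$, then $B=\eu^{-4\de_0}A$ at the left end, and \as{P1} holds with no restriction. Hence Theorem \ref{mixing} applies to the square wave of any period, and to every switching sequence with $\de_0>\frac14\ln2$.

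\begin{example}
Let $\alpha(t)=\sin\omega t$ in \eqref{ex}.
\end{example}

Now $\MM(\tau)=\frac{2\omega}{16+\omega^2}\cos\omega\tau$. Its zeros are simple, so \cite{CFP2} provides chaotic solutions for all small $\ep$. However $\kappa^+=0$. By Theorem \ref{sharp}, there are arbitrarily small $\ep$ for which an open set of solutions converges to a subharmonic. Replacing the sine by its sign removes all these windows: for every small $\ep$, almost all solutions near $\Ga$ then follow one SRB measure, and the period map is exponentially mixing.

\end{document}
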